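\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}

\begin{document}
\title{The Number of Blocks of Maximum Sum-Rank\\Distance Codes in Odd Extension Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearized Reed--Solomon codes are maximum sum-rank distance (MSRD) codes with up to $q-1$ blocks of size $m\times m$, where $q$ is the size of the base field, or of the residue field of the base ring. It has been conjectured that $q-1$ cannot be exceeded, whereas the known upper bounds are close to $2q$ at rate one half. In this work, the conjecture is proven for every even $q$ and every odd $m\geq5$. For every odd $q$ and every odd $m\geq5$, it is proven with one possible exception: exactly $q$ blocks, in one of the $m-1$ central dimensions. The results hold for linear codes over all finite fields and finite chain rings, and $q$ is not required to be large. The main tool is a classification of the two-dimensional MSRD codes with at least $q/2$ blocks, obtained from an elementary lower bound on the number of zeros of certain multilinear forms. Consequences for multishot Network Coding and Space-Time Coding are discussed.
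\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{odewords} in the sum-rank metric are tuples of $\ell$ matrices, called blocks. The blocks are the uses of the network in multishot Network Coding \cite{NU,MPK} and the fading blocks in Space-Time Coding \cite{SK}. In both settings, optimal rates are obtained from maximum sum-rank distance (MSRD) codes. One therefore wants to know how many blocks an MSRD code can have over a given alphabet.

We consider square blocks of size $m\times m$ over $\F_q$, and $\F_{q^m}$-linear codes of length $n=\ell m$ and dimension $k$. Linearized Reed--Solomon codes \cite{LRS} are MSRD for all $\ell\leq q-1$ and all $k$. Mart\'inez-Pe\~nas and Puchinger \cite{MPP} constructed them over finite chain rings with residue field $\F_q$, and left open the problem of bounding $\ell$ over such rings.

Over fields, Byrne, Gluesing-Luerssen and Ravagnani \cite[Th.~VI.12]{BGR} showed that $\ell\leq q+\lfloor(d-3)/m\rfloor$ when the minimum distance is $d\geq3$. Further non-existence criteria appear in \cite{AKPZ,Fan,AZ}. Counting arguments give $\ell\leq q-1$ when $\min\{k,n-k\}\leq m$, but only $\ell\leq2q-3$ in general (Proposition \ref{prop count}). Astore and Zullo \cite{AZ} conjectured that $\ell\leq q-1$ whenever $m\geq2$ and $\min\{k,n-k\}\geq4$, and found an exception with $q=\ell=k=3$ and $m=2$. The same bound is proposed in \cite{MPord}. This is the sum-rank counterpart of the MDS conjecture, which is known over prime fields \cite{Ball} and in characteristic two \cite{CH}. Those results only bound $n$ in terms of $q^m$, so they do not help here.

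Our main result is the following.

\begin{theorem}\label{th main}
Let $R$ be a finite chain ring with residue field $\F_q$, and let $S$ be its Galois extension of odd degree $m\geq5$. Let $\C\subseteq S^n$ be an $S$-linear MSRD code with $\ell$ blocks of length $m$ and of dimension $k$, where $2\leq k\leq n-2$. Then
$$\ell\leq q-1,$$
except possibly when $q$ is odd, $\ell=q$ and $|k-n/2|<m/2$.
\end{theorem}

The proof rests on Theorem \ref{th flock}, which classifies the two-dimensional MSRD codes with at least $q/2$ blocks. In geometric terms, $q/2$ or more pairwise disjoint maximum scattered linear sets of $\mathrm{PG}(1,q^m)$ must be of pseudoregulus type, with common transversal points. Such families were studied in \cite{SS}. For $m=2$ and $q-1$ sets, the corresponding statement is the theorem of Thas and Orr on flocks of inversive planes \cite{Thas,Orr}.

The idea of deducing reducibility from a lack of rational points is familiar from Menichetti's work on semifields \cite{Men}, where it requires $q$ to be large with respect to $m$. We replace the usual point estimates by Lemma \ref{lemma zeros}, which has no such requirement. That lemma concerns the forms of \cite{CD}, and starts from an identity known in the theory of minimal value set polynomials \cite{CLMS}. We also use the factorization of Rayleigh differences of determinants, see \cite{AV}. The last step of Lemma \ref{lemma plane} is in the spirit of the criterion for Gabidulin codes in \cite{HM}.

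The manuscript is organized as follows. In Section \ref{sec prelim}, we reduce the problem to fields and recall the counting bound. In Section \ref{sec forms}, we count zeros of multilinear forms. Section \ref{sec two} contains the classification in dimension two. In Section \ref{sec planes}, we compare the two-dimensional subcodes of a three-dimensional code. We prove Theorem \ref{th main} in Section \ref{sec main}, and discuss applications in Section \ref{sec appl}.

We do not settle the whole conjecture. The exception in Theorem \ref{th main}, the case $m=3$ and the case of even $m$ are left as open problems.

\section*{Notation}

We write $K=\F_{q^m}$, $\sigma(y)=y^q$, and $N$ for the norm from $K$ to $\F_q$. We put $\theta_j=(q^j-1)/(q-1)$ and $\theta=\theta_m$. Thus $q^m+1=(q-1)\theta+2$. The integers modulo $m$ are denoted by $\Z_m$. Angle brackets denote left $K$-spans of codewords, and $\propto$ denotes equality up to a non-zero scalar.

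\section{Preliminaries on MSRD Codes}\label{sec prelim}

Let $R\subseteq S$ be as in Theorem \ref{th main}, with any $m\geq2$ for now. A vector in $S^m$ is an $m\times m$ matrix over $R$, and its rank is the number of non-zero entries in its Smith normal form. The sum-rank weight of a vector in $S^n=(S^m)^\ell$ is the sum of the ranks of its blocks. A code of size $|S|^k$ has minimum distance at most $n-k+1$, and it is MSRD of dimension $k$ if equality holds \cite[Sec.~III]{MPP}. The passage to the residue field is the same as in the Hamming metric \cite{NS}.

\begin{proposition}\label{prop residue}
If there is an $S$-linear MSRD code of dimension $k$ in $(S^m)^\ell$, then there is a $K$-linear one in $(K^m)^\ell$.
\end{proposition}
\begin{proof}
Let $\varpi$ generate the minimal non-zero ideal of $R$, and let $\overline{\C}=\{\overline c\mid\varpi c\in\C\}\subseteq K^n$. By the Smith normal form, $\varpi c$ and its residue vector $\overline c$ have the same weight. The module $\C$ is a direct sum of $\dim\overline\C$ cyclic modules, so $\dim\overline\C\geq k$. Since $\overline\C$ has distance at least $n-k+1$, it is MSRD of dimension $k$.
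\end{proof}

Hence we work over $K$. Let $\A$ be the ring of $\F_q$-linear maps $K\to K$. Each of them is uniquely written as $f=\sum_{j\in\Z_m}f_j\sigma^j$ with $f_j\in K$, and its \emph{support} is $\{j\mid f_j\neq0\}$. Evaluation at a basis identifies $\A$ with $K^m$ and preserves ranks. So a code is a left $K$-subspace $\C\subseteq\A^\ell$. Writing $c=(c^{(1)},\ldots,c^{(\ell)})$, it is MSRD of dimension $k$ if, and only if,
\begin{equation}\label{eq msrd}
\sum_{i=1}^\ell\dim\ker c^{(i)}\leq k-1\quad\text{for all } c\in\C\setminus\{0\}.
\end{equation}
The dual of an MSRD code is MSRD, of dimension $n-k$ \cite[Th.~VI.1]{BGR}.

If $\Phi=\lambda\sigma^s$ with $\gcd(s,m)=1$, then $\Phi^m=N(\lambda)$. By Hilbert's Theorem 90, $1-\Phi$ is invertible exactly when $N(\lambda)\neq1$, and then
\begin{equation}\label{eq inverse}
(1-\Phi)^{-1}=(1-N(\lambda))^{-1}(1+\Phi+\cdots+\Phi^{m-1}).
\end{equation}

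A \emph{flat} is a tuple $\W=(W_1,\ldots,W_\ell)$ of $\F_q$-subspaces of $K$, and $|\W|=\sum_i\dim W_i$. The shortened code $\C(\W)$ consists of the $c\in\C$ with $c^{(i)}(W_i)=0$ for all $i$.

\begin{lemma}\label{lemma short}
Let $\C$ be MSRD and $|\W|=k-j$, where $j\geq1$. Then $\dim\C(\W)=j$, and every non-zero $c\in\C(\W)$ satisfies $\sum_{i:W_i=0}\dim\ker c^{(i)}\leq j-1$. In particular, if $W_i=0$ and $j\leq m$, then $\C(\W)$ projects injectively to the $i$th block.
\end{lemma}
\begin{proof}
Each dimension of $\W$ imposes one $K$-linear condition, and by (\ref{eq msrd}) any flat of dimension $k$ gives the zero code. The inequality also follows from (\ref{eq msrd}).
\end{proof}

We call $\C(\W)$ a \emph{line} if $j=2$ and a \emph{plane} if $j=3$. The next bound is the projection argument of \cite{BGR,AZ}.

\begin{proposition}\label{prop count}
If $\C\subseteq\A^\ell$ is MSRD and $2\leq k\leq n-2$, then $\ell\leq q-1+\lfloor(k-1)/m\rfloor$ and $\ell\leq2q-3$.
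\end{proposition}
\begin{proof}
Write $k-2=hm+r$ with $0\leq r<m$. Let $\W$ have $h$ components equal to $K$, one of dimension $r$, and the rest zero. The flats of dimension $k-1$ containing $\W$ give distinct projective points of $\C(\W)$. Hence $(\ell-h-1)\theta+\theta_{m-r}\leq(q-1)\theta+2$. This gives $\ell\leq q-1+h$ if $r\leq m-2$, and $\ell\leq q+h$ if $r=m-1$, which is the first bound. By duality we may take $k\leq n/2$, and then it gives $\lfloor\ell/2\rfloor\leq q-2$.
\end{proof}

From here to Theorem \ref{th bound}, we assume that $q\geq4$ and that $m\geq5$ is odd.

\section{Multilinear Forms and Their Zeros}\label{sec forms}

Let $\Omega$ be an algebraic closure of $K$, and let $X_a=(x_a,y_a)$, for $a\in\Z_m$, be pairs of variables. A \emph{form on} $T\subseteq\Z_m$ is a non-zero polynomial over $\Omega$ that is homogeneous of degree one in each $X_a$ with $a\in T$, and involves no other variable. By default, $T=\Z_m$. The irreducible factors of a form are forms on the parts of a partition of $T$.

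If $G=gx_a+g'y_a$ and $H=hx_a+h'y_a$, we put $[G,H]_a=gh'-g'h$. If $H$ is bilinear in $X_a$ and $X_b$, then $\Delta_{ab}H$ denotes the determinant of its $2\times2$ coefficient matrix. Unique factorization and the Cauchy--Binet formula give the following facts.
\begin{itemize}
\item[(P1)] For forms $G,H$, we have $[G,H]_a=0$ exactly when their irreducible factors involving $X_a$ are proportional.
\item[(P2)] For a form $H$, we have $\Delta_{ab}H=0$ exactly when no irreducible factor of $H$ involves both $X_a$ and $X_b$.
\item[(P3)] If $G_i$ is linear in $X_a$ and free of $X_b$, and $H_i$ is linear in $X_b$ and free of $X_a$, then
$$\Delta_{ab}\sum_iG_iH_i=\sum_{i<j}[G_i,G_j]_a[H_i,H_j]_b.$$
\end{itemize}

Let $\varphi$ be the automorphism that raises coefficients to the $q$th power and sends $X_a$ to $X_{a+1}$. The forms fixed by $\varphi$, together with $0$, constitute an $\F_q$-vector space $\HH$. Their coefficients lie in $K$. For $H\in\HH$ and $(x,y)\in K^2$, let $H(x,y)\in\F_q$ be the value of $H$ at $X_a=(x^{q^a},y^{q^a})$. Let $z(H)$ be the number of zeros of $H$ in $\mathbb{P}^1(K)$. A matrix in $\mathrm{GL}_2(K)$ acts on each $X_a$ through its $a$th conjugate. Such changes of coordinates preserve $\HH$, irreducibility and $z$.

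If a form is fixed by $\varphi$ or by $\varphi^2$, then its partition is invariant under translations, since $m$ is odd. So the parts are the cosets of $s\Z_m$ for a divisor $s$ of $m$, which we call the \emph{index} of the form. The form is reducible exactly when $s>1$. If it lies in $\HH$, then its factors are $E,\varphi E,\ldots,\varphi^{s-1}E$ for some form $E$ on $s\Z_m$.

\begin{lemma}\label{lemma three}
Any three pairwise non-proportional reducible forms in $\HH$ are pairwise coprime and linearly independent over $\Omega$.
\end{lemma}
\begin{proof}
One factor determines all the others, which gives coprimality. By (P1) and (P3), a combination of two of the forms with non-zero coefficients has $\Delta_{01}\neq0$. By (P2), the third form has $\Delta_{01}=0$.
\end{proof}

Let $\widehat G\in\Omega[x]$ be the result of substituting $X_a=(x^{q^a},1)$ in $G$, for $0\leq a\leq m-1$. If $G\neq0$ is homogeneous of degree at most two in each $X_a$, then $\widehat G\neq0$, because $q>2$. If $G$ is free of $X_{m-1}$, then $\widehat{\varphi G}=\widehat G^{\,q}$.

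\begin{lemma}\label{lemma zeros}
Let $H\in\HH$ be non-zero. If $H$ is reducible, then $z(H)<\theta$. If $H$ is irreducible, then
$$z(H)\geq\theta-2q\theta_{m-2}.$$
\end{lemma}
\begin{proof}
Since $\deg\widehat H\leq\theta<q^m$, we may change coordinates so that $H(1,0)\neq0$. Then $h=\widehat H$ has degree $\theta$, and $z(H)$ is the number of its roots in $K$. If $H$ is reducible, then $h\propto\widehat E^{\,\theta_s}$ has repeated roots, so $z(H)<\theta$.

Let $H$ be irreducible. Write $H=x_{m-1}B+y_{m-1}C$, $b=\widehat B$ and $c=\widehat C$. From $\varphi H=H$ we get
$$h=x^{q^{m-1}}b+c=xb^q+c^q,$$
and hence
\begin{equation}\label{eq value set}
h^q-h=(x^{q^m}-x)b^q.
\end{equation}
Put $g=\gcd(b,c)$, $b=gb_0$ and $c=gc_0$. Then $h=g^qh_0$, where $h_0=xb_0^q+c_0^q$ is coprime to $b_0$. Dividing (\ref{eq value set}) by $g^q$ shows that $h_0$ divides $x^{q^m}-x$. Thus $z(H)\geq\theta-q\deg g$.

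Finally, $\Delta=[B,C]_{m-2}=\pm\Delta_{m-2,m-1}H$ is non-zero by (P2). It is a polynomial combination of $B$ and $C$ once we set $y_{m-2}=1$, so $g$ divides $\widehat\Delta\neq0$. Since $\Delta$ has degree two in each of $X_0,\ldots,X_{m-3}$, we conclude that $\deg g\leq2\theta_{m-2}$.
\end{proof}

\section{Two-Dimensional MSRD Codes}\label{sec two}

Let $f,f'\in\A$ satisfy $\dim\ker(xf+yf')\leq1$ for all non-zero $(x,y)\in K^2$. We identify $\sum_jc_j\sigma^j$ with the linear polynomial $\sum_jc_ju_j\in\Omega[u_0,\ldots,u_{m-1}]$. Let $D$ be the determinant of the matrix whose $a$th row is the coefficient vector of
$$x_a\,\sigma^af+y_a\,\sigma^af',\qquad a\in\Z_m.$$
We call $D$ the \emph{scattered form} of $(f,f')$.

\begin{lemma}\label{lemma scattered}
The following statements hold.
\begin{enumerate}
\item $D\in\HH$, and $D(x,y)=0$ exactly when $xf+yf'$ is singular. Moreover, $z(D)=\theta$ and $D$ is irreducible.
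\item $\Delta_{ab}D$ is a product of two forms on $\Z_m\setminus\{a,b\}$.
\item If $s>1$ divides $m$ and $c\in\Z_m$, then the $2m/s$ linear polynomials $\sigma^af,\sigma^af'$, for $a\in c+s\Z_m$, are linearly independent over $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The map $\varphi$ shifts the rows and the columns cyclically, and $D(x,y)$ is the Dickson determinant of $xf+yf'$. Each $u\in K^*$ is killed by $xf+yf'$ for some point $(x:y)$. This point is unique: otherwise $f(u)=f'(u)=0$, and the point of any $u'\notin\F_qu$ has a kernel of dimension at least two. The zeros of $D$ thus correspond bijectively to the $\theta$ one-dimensional $\F_q$-subspaces of $K$. Irreducibility follows from Lemma \ref{lemma zeros}.

2) Let $\{p,p'\}$ be the determinant obtained by replacing rows $a$ and $b$ by $p$ and $p'$. The three-term Pl\"ucker relation gives $\Delta_{ab}D=\pm\{\sigma^af,\sigma^af'\}\{\sigma^bf,\sigma^bf'\}$, which is non-zero by (P2).

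3) We may take $c=0$. A non-trivial relation gives a non-zero $\F_{q^s}$-linear map $K^2\to\Omega$ vanishing at all $(f(u),f'(u))$. So these vectors lie in an $\F_{q^s}$-hyperplane, that is, $\mathrm{Tr}_{K/\F_{q^s}}\circ(xf+yf')=0$ for some $(x,y)\neq0$. Then $\dim\ker(xf+yf')\geq s$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma two terms}
Let $D=A+B$, where $A$ and $B$ are reducible forms fixed by $\varphi^2$. Then $A$ and $B$ are products of linear polynomials. If moreover $A\propto\prod_ax_a$ and $B\propto\prod_ay_a$, then $f$ is invertible and $f'=\lambda\sigma^df$, with $\lambda\in K^*$ and $\gcd(d,m)=1$.
\end{lemma}
\begin{proof}
Let $G^*\in\Omega[u_0,\ldots,u_{m-1}]$ be the result of substituting $x_a=\sigma^af'$ and $y_a=-\sigma^af$ in $G$. After this substitution, the matrix defining $D$ annihilates $(u_0,\ldots,u_{m-1})^\intercal$. Hence $A^*=-B^*$.

By Item 3 in Lemma \ref{lemma scattered}, each irreducible factor $E$ of $A$ or $B$ has $E^*$ irreducible of the same degree. Let $E$ be the factor of $A$ on $s\Z_m$, of degree $t=m/s$. Then $E^*\propto E'^*$ for a factor $E'$ of $B$. So $B$ also has index $s$, and $E'$ is a form on some coset $d+s\Z_m$. We have $s\nmid d$, since otherwise $E\propto E'$ would divide $D$.

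Assume that $t\geq2$. The smallest space of linear polynomials over which $E$ is defined is stable under scaling each $X_a$ separately. It is therefore the span of all $2t$ variables, because $E$ has no linear factor. The same holds for $E'$. If $V_c$ denotes the span in Item 3 of Lemma \ref{lemma scattered}, we deduce that $V_0=V_d$. Applying $\sigma^d$ gives $V_d=V_{2d}$. As $s$ is odd, $0,d,2d$ are distinct modulo $s$. Thus $3t$ rows of the matrix lie in a space of dimension $2t$, and $D=0$, which is absurd. Hence $t=1$.

In the last statement, $E^*\propto E'^*$ says that $f'=\lambda\sigma^df$, and $D(1,0)\neq0$ says that $f$ is invertible. Since $\dim\ker(\sigma^d-1)=\gcd(d,m)$, this number is $1$.
\end{proof}

\begin{lemma}\label{lemma collinear}
Let $D_1,D_2,D_3$ be scattered forms such that the $\F_q$-span of any two of them contains a reducible form. Then they are linearly dependent over $\F_q$.
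\end{lemma}
\begin{proof}
Assume that they are independent. Throughout this proof, $(i,j,k)$ runs over the cyclic shifts of $(1,2,3)$. Let $R_i$ be a reducible form in the span of $D_j,D_k$, and let $s_i\geq3$ be its index. The $R_i$ are pairwise non-proportional, since the $D_i$ are irreducible. By Lemma \ref{lemma three}, they are a basis of the span of $D_1,D_2,D_3$.

Note that $D_i$ and $D_j$ are proportional modulo $R_k$. If the coefficient of $R_i$ in $D_i$ were zero, then all three forms would lie in the span of $R_j,R_k$. It follows that each $D\in\{D_1,D_2,D_3\}$ is of the form $D=\sum_i\kappa_iR_i$ with all $\kappa_i\neq0$.

\emph{Step 1: For every $a$, the $R_i$ satisfy a non-trivial linear relation whose coefficients are rational functions free of $X_a$ and $X_{a+3}$.}

Elements of two different sets among $\{0,3\}$, $\{2,-1\}$ and $\{1\}$ differ by $\pm1$, $\pm2$ or $\pm4$, and none of these is divisible by $s_i$. So, over the field $\mathbb{L}$ of rational functions in the other $m-5$ pairs of variables,
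$$R_i=\alpha_i(X_0,X_3)\,\beta_i(X_2,X_{-1})\,\gamma_i(X_1).$$
By (P1), the $\gamma_i$ are pairwise independent, and the quadratic polynomials $p_i(X_3)=[\alpha_j,\alpha_k]_0$ and $p'_i(X_{-1})=[\beta_j,\beta_k]_2$ are non-zero. We have $\sum_ip_i\alpha_i=\sum_ip'_i\beta_i=0$. Since we may apply powers of $\varphi$, it suffices to show that all the $p_i$ are proportional over $\mathbb{L}$, or that all the $p'_i$ are. Assume that neither holds.

By (P3) and Item 2 in Lemma \ref{lemma scattered},
$$\Delta_{02}D=\sum_i\kappa_j\kappa_k\,\gamma_j\gamma_k\,p_ip'_i=MM',$$
where $M$ and $M'$ are trilinear in $X_1,X_3,X_{-1}$. At the zero of $\gamma_i$, this product is proportional to $p_ip'_i$. Hence the values of $M$ at these three zeros are products of a linear polynomial in $X_3$ and one in $X_{-1}$. They satisfy a linear relation with non-zero coefficients, so they share a factor. This factor divides $M$. The same applies to $M'$. By our assumption, the two factors cannot involve the same pair of variables. Thus, after swapping $M$ and $M'$ if necessary,
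$$M=\mu(X_3)P(X_1,X_{-1}),\quad M'=\mu'(X_{-1})P'(X_1,X_3).$$
Here $\mu=\gcd(p_1,p_2,p_3)$ and $\mu'=\gcd(p'_1,p'_2,p'_3)$. So $w_i=p_i/\mu$ and $w'_i=p'_i/\mu'$ do not depend on $D$, and
$$PP'=\sum_i\kappa_j\kappa_k\,\gamma_j\gamma_k\,w_iw'_i.$$
The left-hand side has $\Delta_{3,-1}=0$. By (P3), this means that
$$\sum_i\kappa_ic_i\gamma_i=0,\qquad c_i=[w_j,w_k]_3\,[w'_j,w'_k]_{-1}.$$
At most one bracket of the $w_i$ vanishes, and likewise for the $w'_i$, so some $c_i$ is non-zero. The relation among the $\gamma_i$ is unique up to a scalar and has no zero coefficient. Hence it determines $(\kappa_1:\kappa_2:\kappa_3)$. This is absurd, since it holds for both $D_1$ and $D_2$.

\emph{Step 2: $m$ and all the $s_i$ are multiples of $3$.}

For each $a$, there are unique rational functions $\rho_a,\rho'_a$, free of $X_a$, with $R_1=\rho_aR_2+\rho'_aR_3$. By Step 1, $(\rho_a,\rho'_a)=(\rho_{a+3},\rho'_{a+3})$. So $\rho_0$ and $\rho'_0$ are free of all $X_b$ with $b\in3\Z_m$. By Lemma \ref{lemma three} they are not both constant, and thus $3\mid m$.

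Assume, by symmetry, that $3\nmid s_1$. If $E_i$ is the factor of $R_i$ involving $X_0$, then
$$\rho_0=\frac{[E_1,E_3]_0\cdot R_1/E_1}{[E_2,E_3]_0\cdot R_2/E_2}.$$
The factor of $R_1$ involving $X_3$ divides the numerator and must cancel. It therefore divides $[E_2,E_3]_0$, so that $3+s_1\Z_m\subseteq s_2\Z_m\cup s_3\Z_m$. In particular one of $s_2,s_3$ equals $3$, say $s_2$. Then $s_3$ divides both $3+s_1$ and $3+2s_1$. This gives $s_3=3$ and $3\mid s_1$, a contradiction.

\emph{Step 3: Conclusion.}

By Step 2, $R_i=G_{i,0}G_{i,1}G_{i,2}$, where $G_{i,c}$ is a form on $c+3\Z_m$. By the relation $R_1=\rho_0R_2+\rho'_0R_3$, the forms $G_{1,0},G_{2,0},G_{3,0}$ span a two-dimensional $\Omega$-space $T_0$. Put $T_c=\varphi^cT_0$. Then $D$ is an irreducible element of $T_0\otimes T_1\otimes T_2$. By the normal form of pencils of $2\times2$ matrices, there are bases $G_c,G'_c$ of the $T_c$ such that one of the following holds:
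\begin{align}
D&=G'_0G_1G_2+G_0G'_1G_2+G_0G_1G'_2,\label{eq W}\\
D&=G_0G_1G_2+G'_0G'_1G'_2.\label{eq GHZ}
\end{align}
In (\ref{eq W}) the $G_c$ are unique up to scalars. In (\ref{eq GHZ}) the pair of summands is unique.

In case (\ref{eq W}), we have $G_{c+1}\propto\varphi G_c$. Choose coordinates with $D(1,0)\neq0$. Then $\widehat G_0$ is not constant, since otherwise all $G_c$ would vanish at $(1,0)$. But $\widehat G_0^{\,q}$ divides $\widehat D$, contradicting $z(D)=\theta$.

In case (\ref{eq GHZ}), both summands are fixed by $\varphi^2$. By Lemma \ref{lemma two terms}, $G_0$ and $G'_0$ are products of linear polynomials. They are coprime and $m/3\geq2$, so by (P1)--(P3) they are the only such products in $T_0$, up to scalars. The two summands are proportional to $G\cdot\varphi^2G\cdot\varphi^4G$, for $G\in\{G_0,G'_0\}$. Hence their span does not depend on $D$. It contains $R_1,R_2,R_3$, contradicting Lemma \ref{lemma three}.
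\end{proof}

\begin{definition}
A \emph{twist} is an element $\Phi=(\lambda_i\sigma^{s_i})_{i=1}^t\in\A^t$ such that $\gcd(s_i,m)=1$ and the norms $N(\lambda_i)$ are non-zero and pairwise distinct. A code $L\subseteq\A^t$ is \emph{regular} if $L=\langle e,\Phi e\rangle$, for a twist $\Phi$ and an invertible $e\in\A^t$.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{th flock}
Every two-dimensional MSRD code $L\subseteq\A^t$ with $t\geq q/2$ is regular.
\end{theorem}
\begin{proof}
Fix a basis $f,f'$ of $L$, and let $D_i$ be the scattered form of its $i$th block. By (\ref{eq msrd}), no two of the $D_i$ have a common zero in $\mathbb{P}^1(K)$.

Consider the pencil spanned over $\F_q$ by two of them. The zero sets of its $q+1$ members partition $\mathbb{P}^1(K)$. Suppose that $\rho$ members are reducible, and that $\tau\geq2$ members are among the $D_i$. By Lemmas \ref{lemma zeros} and \ref{lemma scattered},
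$$(q-1)\theta+2\geq(q+1-\rho)\theta-2q\theta_{m-2}(q+1-\rho-\tau).$$
Since $\theta=q^2\theta_{m-2}+q+1$, this inequality fails if $\rho=0$. It also fails if $\rho=1$ and $\tau\geq q/2$.

Thus every such pencil has a reducible member. By Lemma \ref{lemma collinear}, all the $D_i$ lie in one pencil. This pencil has $\tau=t\geq q/2$, so it has two reducible members $A$ and $B$. By Lemma \ref{lemma two terms}, they are products of linear polynomials. They are coprime and fixed by $\varphi$, so after changing the basis of $L$ we have $A\propto\prod_ax_a$ and $B\propto\prod_ay_a$. By the same lemma, $f^{(i)}$ is invertible and $f'^{(i)}=\lambda_i\sigma^{s_i}f^{(i)}$ with $\gcd(s_i,m)=1$. The zeros of $D_i$ are then the points $(x:1)$ with $N(-x)=N(\lambda_i)$. Hence these norms are distinct.
\end{proof}

\begin{example}\label{ex twisted}
The hypothesis $t\geq q/2$ cannot be relaxed for odd $q$. Let $t=(q-1)/2$ and $\Phi=(\lambda_i\sigma)_{i=1}^t$, where the $N(\lambda_i)$ are the squares of $\F_q^*$. If $N(\eta)$ is a non-square, then the twisted linearized Reed--Solomon code $\langle1+\eta\Phi^2,\Phi\rangle$ is MSRD \cite{Neri}. It is not regular, because its non-zero blocks have supports $\{1\}$, $\{0,2\}$ or $\{0,1,2\}$, and no non-zero translation maps one of these sets to another or to itself.
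\end{example}

\section{Regular Lines in a Plane}\label{sec planes}

Let $L=\langle e,\Phi e\rangle$ be regular. Replacing $(e,\Phi)$ by $(\Phi e,\Phi^{-1})$ if necessary, we will always assume that $1\leq s_1\leq(m-1)/2$. If $(\tilde e,\tilde\Phi)$ is another such pair for $L$, then the support of $\tilde e^{(1)}(e^{(1)})^{-1}$ and its translate by $\tilde s_1$ both lie in $\{0,s_1\}$. This forces the support to be $\{0\}$ and $\tilde s_1=s_1$. Hence the possible pairs are exactly
\begin{equation}\label{eq rescale}
(\alpha e,\ \beta\Phi\alpha^{-1}),\qquad\alpha,\beta\in K^*.
\end{equation}
Consequently, the following objects depend only on $L$:
\begin{itemize}
\item the \emph{special} codewords, that is, the non-zero multiples of $e$ and of $\Phi e$, which are determined by the first block;
\item the \emph{type} $\big(s_1,(N(\lambda_i)/N(\lambda_1))_i\big)$;
\item the spaces $\widetilde L^{(i)}=L^{(i)}+K\sigma^{s_i/2}e^{(i)}\subseteq\A$, where $L^{(i)}$ is the $i$th projection and $s_i/2$ is computed in $\Z_m$.
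\end{itemize}
By (\ref{eq rescale}), if $o\in L$ is non-zero and not special, then we may choose the pair so that $o=(1-\Phi)e$.

\begin{lemma}\label{lemma plane}
Let $\Pi\subseteq\A^2$ be a three-dimensional code that projects injectively to each block. Assume that $\Pi=\langle o,\xi(\F_q^2)\rangle$, where $o$ is invertible and $\xi:\F_q^2\to\Pi$ is $\F_q$-linear, and that $L_w=\langle o,\xi(w)\rangle$ is regular for all $w\neq0$. Then:
\begin{enumerate}
\item $o$ is not special in any $L_w$, and all the $L_w$ have the same type.
\item Every regular $L\subseteq\Pi$ has that type too, unless $\Pi^{(i)}=\widetilde L^{(i)}$ for some $i\in\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying on the right by $o^{-1}$, we may assume that $o=1$. Fix a block $i$. For $j\neq0$, let $\eta_j(w)$ be the coefficient of $\sigma^j$ in $\xi(w)^{(i)}$. Let $\eta_0(w)$ be the difference between the constant coefficients of $\xi(w)^{(1)}$ and $\xi(w)^{(2)}$. The maps $\eta_j:\F_q^2\to K$ are $\F_q$-linear.

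If $1$ is special in $L_w$, then exactly one $\eta_j(w)$ is non-zero, and it has $j\neq0$. Otherwise, $L_w=\langle1,e\rangle$ with $e=(1-\Phi)^{-1}$, and $\xi(w)\equiv\epsilon e$ modulo $K$ for some $\epsilon\in K^*$. We then use (\ref{eq inverse}) and $N(\lambda_1)\neq N(\lambda_2)$. They show that, for every $j\in\Z_m$, the monomial $\epsilon^{-1}\eta_j(w)\sigma^j$ is an $\F_q^*$-multiple of a power of $\lambda_i\sigma^{s_i}$. Hence all $\eta_j(w)$ are non-zero, and
\begin{equation}\label{eq cocycle}
\eta_j(w)\,\eta_{j'}(w)^{q^j}\in\F_q^*\cdot\eta_{j+j'}(w)\,\eta_0(w)^{q^j}
\end{equation}
for all $j,j'\in\Z_m$.

Suppose that $1$ is special in $L_{w_0}$, with $\eta_s(w_0)\neq0$. If it were special in a second line, then $\eta_0=0$, and it would be special in all of them. By linearity $\Pi^{(i)}\subseteq\langle1,\sigma^s\rangle$, which is impossible. So (\ref{eq cocycle}) holds at $w=w_1+cw_0$, for a fixed $w_1\notin\F_qw_0$ and all $c\in\F_q$. Only $\eta_s(w)$ varies with $c$. Taking $(j,j')=(-s,2s)$, we find that its $q$ distinct values lie in one coset of $\F_q^*$, a contradiction. Thus $1$ is never special.

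Now regard $\eta_j$ as a binary linear form over $K$. Its root $z_j$ lies in $\mathbb{P}^1(K)\setminus\mathbb{P}^1(\F_q)$. Let a bar denote raising coefficients to the $q$th power. By (\ref{eq cocycle}), the rational function
$$G=\frac{\eta_1\,\overline{\eta}_j}{\eta_{j+1}\,\overline{\eta}_0}$$
agrees with $\overline G$ at $q+1\geq5$ points. Both have degree at most two, so $G=\overline G$. The zero set of $G$ is then stable under Frobenius and has at most two elements. But each $z_j$ has odd degree at least $3$ over $\F_q$. Hence $G$ is constant, and
$$\{z_1,z_j^q\}=\{z_{j+1},z_0^q\}\quad\text{as multisets, for all }j.$$
If $z_1\neq z_0^q$, then $z_j=z_0$ for all $j$. All the $\eta_j$ are then proportional, and $\dim\Pi^{(i)}\leq2$, which is impossible. So $z_j=z_0^{q^j}$, that is, $\eta_j(w)/\eta_0(w)^{q^j}$ does not depend on $w\neq0$.

Fix $w_1\neq0$, with its $e$, $\Phi$ and $\epsilon$ as above, and put $y(w)=\eta_0(w)/\eta_0(w_1)$. What we have shown, applied to both blocks, gives $\xi(w)\equiv\epsilon\,e\,y(w)$ modulo $K$. Since $(1-\Phi)e\,y(w)=y(w)$, we obtain $L_w=\langle e\,y(w),\Phi e\,y(w)\rangle$. This proves Item 1.

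For Item 2, fix a value $y=y(w)\notin\F_q$. Consider the subspaces $E=\langle e,ey\rangle$ and $E'=\langle\Phi e,\Phi ey\rangle$ of $\Pi$. Both contain
$$v=ey-ye=\Phi ey-y\Phi e=e(\Phi y-y\Phi)e,$$
which is invertible. Since $\sigma^{s_i}E^{(i)}=E'^{(i)}$, we get
$$E^{(i)}=\langle\sigma^{-s_i},1\rangle v^{(i)},\qquad E'^{(i)}=\langle1,\sigma^{s_i}\rangle v^{(i)},$$
and $\Pi^{(i)}$ is their sum.

Let $L=\langle f,\Psi f\rangle\subseteq\Pi$ be regular, with $\Psi=(\mu_i\sigma^{r_i})_i$. The support of $f^{(i)}(v^{(i)})^{-1}$ and its translate by $r_i$ lie in $\{-s_i,0,s_i\}$. So $r_i\in\{\pm s_i,\pm2s_i\}$. If $r_i=\pm2s_i$, then the support is $\{\mp s_i\}$, because $m\geq5$. In that case $\Pi^{(i)}=\widetilde L^{(i)}$.

Assume therefore that $r_i=\pm s_i$ for both $i$. Our normalization gives $r_1=s_1$, so $f\in E$ and $\Psi f\in E'$. If $r_2=-s_2$, then both vectors would lie in $E\cap E'=Kv$. Hence $r_2=s_2$. By (\ref{eq rescale}), we may assume that $f=ey$ or $f=e+\beta ey$. In block $i$ we have $\Psi f=(\mu_i/\lambda_i)\Phi f$. So $\mu_i/\lambda_i$ is the coordinate of $\Psi f\in E'$ on $\Phi ey$ in the first case, and on $\Phi e$ in the second. It does not depend on $i$, and $L$ has the same type as $L_{w_1}$.
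\end{proof}

\section{The Number of Blocks}\label{sec main}

The counting bound in Proposition \ref{prop count} loses the blocks used for shortening. We recover them by counting, instead, the lines through a codeword of minimum weight.

\begin{theorem}\label{th bound}
Let $\C\subseteq\A^\ell$ be MSRD of dimension $k\geq2$. If $\ell-\lceil k/m\rceil\geq q/2$, then $\ell\leq q-1$.
\end{theorem}
\begin{proof}
Write $k-1=hm+r$ with $0\leq r<m$, so that $\ell-h-1\geq q/2\geq2$. Let $\W$ have $h$ components equal to $K$, one further component of dimension $r$, and the rest zero. Put $I=\{i\mid W_i=0\}$, and assume that $1\in I$. Let $o$ span $\C(\W)$. By Lemma \ref{lemma short}, $o^{(i)}$ is invertible for $i\in I$.

For each block $g\notin I$, let $\mathcal{L}_g$ be the set of lines $\C(\W')$, where $\W'$ is obtained by replacing $W_g$ by one of its hyperplanes. Their union $\mathcal{L}$ consists of $h\theta+\theta_r$ lines through $o$. By Lemma \ref{lemma short} and Theorem \ref{th flock}, each of them is regular on the blocks in $I$.

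\emph{Claim: All lines in $\mathcal{L}$ have the same type, and $o$ is special in none of them.}

It suffices to fix $i\in I\setminus\{1\}$ and consider types on the two blocks $1$ and $i$. We choose a spare block $g^*$. If $r>0$, it is the block with $\dim W_{g^*}=r$. If $r=0$, then $|I|=\ell-h\geq3$, and we take any $g^*\in I\setminus\{1,i\}$. In both cases $I_0=I\setminus\{g^*\}$ has $\ell-h-1$ elements. So every line whose flat vanishes on $I_0$ is regular on the blocks $1$ and $i$.

Let $\Pi=\C(\V)$ be a plane whose flat vanishes on $I_0$. Suppose that $V_g\oplus\F_qb_1\oplus\F_qb_2\subseteq K$ for some $g\notin I_0$. The map $c\mapsto(c^{(g)}(b_1),c^{(g)}(b_2))$ sends $\Pi$ onto $K^2$. Its kernel is spanned by a codeword that is invertible on $I_0$. Choosing for $\xi$ an $\F_q$-linear section over $\F_q^2$, we see that Lemma \ref{lemma plane} applies to $\Pi$. The lines $L_w$ are those obtained by adding to $V_g$ a non-zero vector of $\F_qb_1\oplus\F_qb_2$.

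Two lines of the same $\mathcal{L}_g$ are of the form $L_w$ in the plane that they span. Hence they have the same type, and $o$ is not special in them. If $\mathcal{L}_g$ has only one line, then $r=1$ and $g=g^*$. That line is regular on $I\cup\{g^*\}$, so its special codewords are invertible in block $g^*$. Since $o^{(g^*)}$ is singular, $o$ is again not special.

It remains to compare $\mathcal{L}_g$ and $\mathcal{L}_{g'}$, for $g\neq g'$. We may assume that $W_g=K$, and that $g'=g^*$ if $r>0$. Let $L\in\mathcal{L}_g$ and $L'\in\mathcal{L}_{g'}$. In the flat of the plane $\Pi=L+L'$, the component $g^*$ has codimension at least two. So Lemma \ref{lemma plane} applies to $\Pi$, with lines $L_w$ coming from block $g^*$.

Call $L'$ \emph{exceptional} in $\Pi$ if $\Pi^{(j)}=\widetilde{L'}{}^{(j)}$ for some $j\in\{1,i\}$, and similarly for $L$. Fix $L'$. Two distinct planes $L+L'$ span a shortened code of dimension $4\leq m$, so their $j$th projections differ by Lemma \ref{lemma short}. Hence at most two of the $\theta$ choices of $L$ make $L'$ exceptional.
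\begin{itemize}
\item If $r>0$, we choose $L$ such that $L'$ is not exceptional. We may arrange that $L$ is one of the lines $L_w$.
\item If $r=0$, the same count applies with $L$ and $L'$ swapped. Since $\theta^2>4\theta$, there is a pair in which neither line is exceptional.
\end{itemize}
In both cases $L$ and $L'$ have the same type, and the Claim is proven.

Let $(s,(\rho_i)_{i\in I})$ be the common type. The $\rho_i$ are distinct elements of $\F_q^*$. For $L\in\mathcal{L}$, write $o=(1-\Phi)e$ on the blocks in $I$, and let $\lambda\sigma^s$ be the first block of $\Phi$. Then
$$L^{(1)}=\big\langle o^{(1)},(1-\lambda\sigma^s)^{-1}o^{(1)}\big\rangle.$$
Two lines of $\mathcal{L}$ span a plane, which projects injectively to the first block. So distinct lines give distinct $\lambda\in K^*$. Moreover, $N(\lambda)\rho_i\neq1$ for all $i\in I$, since $o^{(i)}$ is invertible. Each norm is taken $\theta$ times, and therefore
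$$h\theta+\theta_r\leq(q-1-|I|)\,\theta.$$
If $r=0$, this gives $\ell=|I|+h\leq q-1$. If $r>0$, it gives $\ell=|I|+h+1\leq q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
By Proposition \ref{prop residue} and duality, we may assume that $S=K$ and $k\leq n/2$. If $q\leq3$, then Proposition \ref{prop count} gives $\ell\leq1$ for $q=2$. For $q=3$ it gives $\ell\leq3$, and $\ell\leq2$ if $k\leq m$. This is the statement in those cases.

Let $q\geq4$ and $\ell\geq q$. We have $\ell-\lceil k/m\rceil\geq\lfloor\ell/2\rfloor$. This is at least $q/2$, unless $\ell=q$ is odd. If $\ell=q$ is odd and $k\leq(n-m)/2$, then $\ell-\lceil k/m\rceil\geq(q+1)/2$. In all these cases, Theorem \ref{th bound} gives a contradiction.
\end{proof}

In the excluded case, a line has at most $(q-1)/2$ unshortened blocks, apart from the two lowest of the central dimensions. Example \ref{ex twisted} shows that Theorem \ref{th flock} does not extend to that number of blocks.

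\section{Applications}\label{sec appl}

Linearized Reed--Solomon codes exist over every finite chain ring for all $\ell\leq q-1$ \cite[Sec.~V]{MPP}. Theorem \ref{th main} therefore yields the following existence criterion.

\begin{corollary}\label{cor exist}
Let $m\geq5$ be odd and $2\leq k\leq\ell m-2$. Assume that $q$ is even, that $\ell\neq q$, or that $|k-\ell m/2|\geq m/2$. Then an $S$-linear MSRD code of dimension $k$ in $(S^m)^\ell$ exists if, and only if, $\ell\leq q-1$.
\end{corollary}

\subsection{Multishot Network Coding}

Suppose that $m$ packets of length $m$ are sent in each of $\ell$ shots. An MSRD code of distance $2t+\rho+1$ corrects $t$ link errors and $\rho$ erasures at the optimal rate \cite{MPK,MPP}. For the parameters of Corollary \ref{cor exist}, a linear code of this kind requires a residue field with at least $\ell+1$ elements. Thus linearized Reed--Solomon codes use the smallest possible field. Enlarging the ring while keeping its residue field does not increase the number of shots.

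\subsection{Space-Time Coding}

In \cite{SK,MPP}, space-time codes with $\ell$ fading blocks and optimal rate-diversity tradeoff are obtained from MSRD codes, and square blocks correspond to minimal delay. Corollary \ref{cor exist} gives the exact number of fading blocks that linear MSRD codes can support in that construction.

Finally, $\Z[i]/(2^r)$ has maximal ideal $(1+i)$ and residue field $\F_2$. By Propositions \ref{prop residue} and \ref{prop count}, for every $m\geq2$, a linear MSRD code over this ring with square blocks and $2\leq k\leq n-2$ has a single block. The value $2^r-1$ suggested for this ring in \cite[Sec.~VIII]{MPP} is therefore not attainable by such codes.

\begin{thebibliography}{99}
\bibitem{AKPZ} A. Abiad, A. P. Khramova, S. C. Polak, and F. Zullo, ``Semidefinite and linear programming bounds for sum-rank-metric codes and non-existence results,'' arXiv:2604.27909, 2026.
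\bibitem{AV} A. Al Ahmadieh and C. Vinzant, ``Determinantal representations and the image of the principal minor map,'' \emph{Int. Math. Res. Not.}, 2024.
\bibitem{AZ} V. Astore and F. Zullo, ``On the length of maximum sum-rank distance codes,'' arXiv:2610.23633, 2026.
\bibitem{Ball} S. Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol. 14, 2012.
\bibitem{BGR} E. Byrne, H. Gluesing-Luerssen, and A. Ravagnani, ``Fundamental properties of sum-rank-metric codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{CLMS} L. Carlitz, D. J. Lewis, W. H. Mills, and E. G. Straus, ``Polynomials over finite fields with minimal value sets,'' \emph{Mathematika}, vol. 8, 1961.
\bibitem{CH} B. Chen and J. Huang, ``On the MDS conjecture in even characteristic,'' arXiv:2610.28208, 2026.
\bibitem{CD} A. Couvreur and I. Duursma, ``Evaluation codes from smooth quadric surfaces and twisted Segre varieties,'' \emph{Des. Codes Cryptogr.}, vol. 66, 2013.
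\bibitem{Fan} X. Fan, ``The support-distribution conditions for MSRD codes reduce to a single inequality,'' arXiv:2610.39655, 2026.
\bibitem{HM} A.-L. Horlemann-Trautmann and K. Marshall, ``New criteria for MRD and Gabidulin codes and some rank-metric code constructions,'' \emph{Adv. Math. Commun.}, vol. 11, 2017.
\bibitem{LRS} U. Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' \emph{J. Algebra}, vol. 504, 2018.
\bibitem{MPord} U. Mart\'inez-Pe\~nas, ``The ordered sum-rank metric and linearized multiplicity codes: NRT meets sum-rank,'' arXiv:2611.19996, 2026.
\bibitem{MPK} U. Mart\'inez-Pe\~nas and F. R. Kschischang, ``Reliable and secure multishot network coding using linearized Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{MPP} U. Mart\'inez-Pe\~nas and S. Puchinger, ``Maximum sum-rank distance codes over finite chain rings,'' arXiv:2109.09551, 2021.
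\bibitem{Men} G. Menichetti, ``$n$-dimensional algebras over a field with a cyclic extension of degree $n$,'' \emph{Geom. Dedicata}, vol. 63, 1996.
\bibitem{Neri} A. Neri, ``Twisted linearized Reed--Solomon codes: A skew polynomial framework,'' \emph{J. Algebra}, vol. 609, 2022.
\bibitem{NU} R. W. N\'obrega and B. F. Uch\^oa-Filho, ``Multishot codes for network coding using rank-metric codes,'' in \emph{Proc. IEEE Int. Workshop Wireless Network Coding}, 2010.
\bibitem{NS} G. H. Norton and A. S\u{a}l\u{a}gean, ``On the Hamming distance of linear codes over a finite chain ring,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{Orr} W. F. Orr, ``The Miquelian inversive plane $IP(q)$ and the associated projective planes,'' Ph.D. thesis, Univ. of Wisconsin, 1973.
\bibitem{SS} P. Santonastaso and J. Sheekey, ``On MSRD codes, $h$-designs and disjoint maximum scattered linear sets,'' arXiv:2308.00378, 2023.
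\bibitem{SK} M. Shehadeh and F. R. Kschischang, ``Space-time codes from sum-rank codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Thas} J. A. Thas, ``Flocks of finite egglike inversive planes,'' in \emph{Finite Geometric Structures and Their Applications}. Rome: Cremonese, 1973.
\end{thebibliography}
\end{document}
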